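\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\df}{\mathfrak{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Controlled forward-backward SDEs with non-degenerate noise.\\ The stochastic maximum principle is sufficient without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. The usual sufficiency theorems for Pontryagin's stochastic maximum principle, among them that of Buckdahn, Li, Li and Xing for mean-field forward-backward SDEs (FBSDEs), require a convex Hamiltonian. We prove that, for Markovian coefficients and a non-degenerate, uncontrolled diffusion coefficient, no convexity is needed: an adapted control is globally optimal if and only if it satisfies the maximum principle. The dimension, the filtration and the control set are arbitrary, the cost may be recursive, and the minimizers of the Hamiltonian may be discontinuous and not unique. Moreover, the optimality gap of every control is bounded by a power of its defect in the maximum principle. As consequences we get the well-posedness of Hamiltonian FBSDEs with discontinuous coefficients, and the convergence of successive spike variations to the global optimum. The sufficiency extends to costs which depend on the path through finitely many dates, and to the corresponding mean-field costs which are convex under mixtures of laws. A smooth example shows that it fails for general path dependence.

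\section{Introduction}

The stochastic maximum principle (SMP) goes back to Kushner \cite{Ku} and Bismut \cite{Bi}, and it received its general form from Peng \cite{P}. As a necessary condition it is now known in great generality. We mention Hu \cite{Hu} and Hu, Ji and Xue \cite{HJX} for FBSDEs, and \cite{BLM,BLLW,SS} for mean-field systems. Buckdahn, Li, Li and Xing \cite{BLLX}, whose work is our starting point, obtained it for FBSDEs coupled through the law of their paths.

In order to solve a control problem with the SMP one needs its converse: a control which satisfies the SMP, called an \emph{extremal}, should be optimal. The general theorems of this kind rest on convexity, as in deterministic control; see Zhou \cite{Z96}, Yong and Zhou \cite{YZ}, Carmona and Delarue \cite{CD}, and \cite[Theorem 6.1]{BLLX}. The same holds for sufficient conditions of near-optimality \cite{Z98}. Convexity of the Hamiltonian in the state variable is a severe restriction. The drift is multiplied there by the adjoint process, whose sign is in general unknown, so that in practice the dynamics have to be linear.

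It has long been known that non-degenerate noise can replace convexity in particular situations. Davis and Varaiya \cite{DV} gave a necessary and sufficient minimum condition in the weak formulation. Its multiplier is the martingale integrand of the cost, and not the solution of the adjoint equation. For Markov feedback controls, Haussmann \cite{Ha81,Ha86} identified the adjoint process with the gradient of the cost function, which leads to the optimality of extremals of this form. Finally, if the Hamiltonian has a unique minimizer which is Lipschitz in all variables, one can use the uniqueness theorems for non-degenerate FBSDEs of Ma, Protter and Yong \cite{MPY} and Delarue \cite{D}. But the SMP is a statement about all adapted controls, and its minimizer is typically discontinuous, for instance when the control set is finite or the Hamiltonian is linear in the control. Then nothing obviously prevents an extremal from depending on the past, or on extra randomness, in a self-fulfilling way. To our knowledge, the converse of the SMP was not known in this generality. We prove it here.

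More precisely, we consider the controlled FBSDE
\begin{equation}\label{state}
\left\{\begin{aligned}
dX_t&=b(t,X_t,u_t)dt+\sigma(t,X_t)dB_t, & X_0&=x_0\in\R^d,\\
dY_t&=-f(t,X_t,Y_t,Z_t,u_t)dt+Z_tdB_t+dN^0_t, & Y_T&=\Phi(X_T),
\end{aligned}\right.
\end{equation}
with the cost $J(u)=E[Y_0]$. Here $f=f^1(t,x,y,u)+f^0(t,x,y,z)$, the matrix $\sigma$ is non-degenerate, and $N^0$ is a martingale orthogonal to $B$. Let $p$ be the adjoint process of $u$, given by \eqref{adj} below. The part of the Hamiltonian which contains the control is
$$H(t,x,y,p,v)=b(t,x,v)\cdot p+f^1(t,x,y,v),$$
and the \emph{defect} of $u$ in the SMP is
\begin{equation}\label{defect}
\df(u)=E\Big[\int_0^T\delta_tdt\Big],\qquad \delta_t=H(t,X_t,Y_t,p_t,u_t)-\inf_{v\in U}H(t,X_t,Y_t,p_t,v).
\end{equation}
Our main result, Theorem \ref{main}, states that $u$ is optimal if and only if $\df(u)=0$, and that
\begin{equation}\label{gap}
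J(u)-\inf_vJ(v)\le C\,\df(u)^{\theta}\quad\text{for every admissible }u,
\end{equation}
where $\theta>0$ depends only on $d$. It follows that the Hamiltonian system is uniquely solvable for every Borel minimizer of $H$ (Corollary \ref{ham}). It follows also that a method of successive approximations in the tradition of \cite{CL} converges to the global minimum at a polynomial rate (Corollary \ref{msa}). The analysis of such methods in \cite{KSS} gives in general the convergence of the defect to zero, and needs further structure to reach the minimum.

We then turn to path-dependent and mean-field costs of the type studied in \cite{BLLX}. The sufficiency persists for costs which involve finitely many dates (Theorem \ref{dates}). For the corresponding functionals of the law of $(X,u)$, convexity under mixtures of laws is enough (Theorem \ref{mf}). With infinitely many dates the sufficiency fails, even for smooth data in dimension one (Example \ref{expath}). Girsanov's transformation and the weak formulation remain available in this example, so they alone cannot account for our theorem. The sufficiency also fails for degenerate and for controlled diffusion coefficients (Example \ref{exsharp}).

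The difficulty is the following. If $V$ is the value function, then $D=p-\nabla V(\cdot,X)$ solves a BSDE whose driver is, formally, $\nabla_xh(t,X_t,D_t)$. The function $h$ is only Lipschitz, and $h(t,x,0)=0$. This driver is discontinuous in $D$, and it can be of order one however small $D$ is. So Gronwall's lemma does not apply. We bound instead the support function $S(t,x,\ell)$ of the set of all possible values of $D$, and we add a \emph{large viscosity in the dual variable} $\ell$. This viscosity has the favourable sign at the points where the bound is tested. It also allows us to exchange the derivative in $x$, which we cannot control, for a derivative in $\ell$, which we can. Two ingredients have antecedents. The set of all initial values of an FBSDE was used to prove uniqueness, for scalar $Y$, by Ma, Zhang and Zheng \cite{MZZ}. The double integration by parts is that of the Miranda--Talenti and Cordes estimates \cite{MPS}.

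The paper is arranged as follows. Section 2 contains the assumptions and the classical results which we use. In Section 3 we prove a stability theorem for BSDEs with a driver in divergence form. Section 4 is devoted to the necessity and sufficiency of the SMP, and Section 5 to path-dependent and mean-field costs.

\section{Preliminaries}

Let $T>0$, and let $(\Omega,\F,\mathbb F,P)$ be a filtered probability space which satisfies the usual conditions and carries a $d$-dimensional $\mathbb F$-Brownian motion $B$. The filtration may be larger than that of $B$. We use the following spaces:
\begin{itemize}
\item $S^2_{\mathbb F}$ consists of the c\`adl\`ag adapted processes $Y$ with $E[\sup_t|Y_t|^2]<\infty$;
\item $M^2_{\mathbb F}$ consists of the progressively measurable processes $Z$ with $E[\int_0^T|Z_t|^2dt]<\infty$;
\item $N^2_{\mathbb F}$ consists of the square integrable martingales which start at $0$ and are orthogonal to $B$;
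\item $\Uad$ consists of all progressively measurable processes with values in a given Polish space $U$.
\end{itemize}
BSDEs with a Lipschitz driver are solved in $S^2_{\mathbb F}\times M^2_{\mathbb F}\times N^2_{\mathbb F}$; see \cite{EPQ}. Matrices carry the Euclidean norm, and $\sigma^j$ denotes the $j$-th column of $\sigma$. Our assumptions are:
\begin{itemize}
\item[\bf(H1)] $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ is bounded and uniformly $\frac12$-H\"older in $t$. Its derivative $\sigma_x$ is bounded and uniformly Lipschitz in $x$, and $a:=\frac12\sigma\sigma^\top\ge\nu I$ for some $\nu>0$.
\item[\bf(H2)] $f=f^1(t,x,y,u)+f^0(t,x,y,z)$ is real-valued. The functions $b,f^1,f^0$ are Borel measurable and continuous in $u$, and they are bounded on $\{y=0,\,z=0\}$. Their first derivatives in $(x,y,z)$ are bounded and Lipschitz in $(x,y,z)$, uniformly in $(t,u)$. Moreover, $\Phi\in C_b^3(\R^d)$.
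\end{itemize}
We put $\mathcal L=\tr(a\nabla_x^2)$. The letter $C$ denotes constants which may change from line to line.

Let $X$ satisfy $dX_t=\beta_tdt+\sigma(t,X_t)dB_t$, $X_0=x_0$, with a bounded progressively measurable $\beta$. Krylov's estimate \cite[Section 2.3]{K80} states that $E[\int_0^T|\varphi(t,X_t)|dt]\le C\|\varphi\|_{L^{d+1}}$. In particular, identities which hold $dtdx$-a.e. can be evaluated along $X$. Also, It\^o's formula holds for functions in $W^{1,2}_{d+1,loc}$ \cite[Section 2.10]{K80}. The process $X$ has exponential moments. Applying Krylov's estimate to $\varphi^2e^{-|x-x_0|/(d+1)}$ and using the Cauchy--Schwarz inequality, we therefore get, for Borel functions $0\le\varphi\le1$,
\begin{equation}\label{kry}
E\Big[\int_0^T\varphi(t,X_t)dt\Big]\le C\Big(\int_0^T\!\!\int_{\R^d}\varphi(t,x)e^{-|x-x_0|}dxdt\Big)^{\frac1{2d+2}}.
\end{equation}

We also need the classical solvability of uniformly parabolic Bellman equations, due to Evans, Krylov and Safonov. See \cite[Chapter 6]{K87}, and \cite{Sa,W} for the estimates with H\"older coefficients.

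\begin{lemma}\label{EK}
Let $(A^\vartheta(t,z))_\vartheta$ be a family of symmetric matrices on $[0,T]\times\R^n$ which are bounded, elliptic, Lipschitz in $z$ and $\frac12$-H\"older in $t$, all uniformly. Let $F(t,z,\zeta)$ be Lipschitz, with $F(\cdot,\cdot,0)$ bounded. Then, for some $\alpha>0$, the problem
$$\partial_tv+\sup_\vartheta\tr(A^\vartheta\nabla^2v)+F(t,z,\nabla v)=0,\qquad v(T,\cdot)=0,$$
has a solution in $C_b^{1+\alpha/2,2+\alpha}([0,T]\times\R^n)$.
\end{lemma}

Finally, we collect standard facts on the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{HJB}
\partial_tV+\mathcal LV+\inf_{v\in U}H(t,x,V,\nabla V,v)+f^0(t,x,V,\sigma^\top\nabla V)=0,\qquad V(T,\cdot)=\Phi.
\end{equation}
Let $P_{t,s}$ be the transition operators of $\mathcal L$. They have densities, and $\|\nabla P_{t,s}\varphi\|_\infty\le C(s-t)^{-1/2}\|\varphi\|_\infty$; see \cite[Chapter IV]{LSU}.

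\begin{lemma}\label{reg}
{\rm(i)} Under {\rm(H1)} and {\rm(H2)}, equation \eqref{HJB} has a solution with $V,\nabla V\in W^{1,2}_{r,loc}$ for all $r<\infty$. The functions $V,\nabla V,\nabla^2V$ are bounded, and $\nabla^2V$ is uniformly $\frac12$-H\"older in $x$.

{\rm(ii)} Let $f=f^1(t,x,u)$, and let $\Phi$ be only bounded and Lipschitz. Then \eqref{HJB} has a continuous solution which has the regularity in {\rm(i)} on every $[0,T']$, $T'<T$. It is a $1$-Lipschitz function of $\Phi$ for the supremum norm, and
$$|\nabla^2V(t,x)|\le C(T-t)^{-1/2},\qquad|\nabla V(t,x)-P_{t,T}\nabla\Phi(x)|\le C(T-t)^{1/2}.$$
\end{lemma}

\begin{proof}
(i) The nonlinearity is Lipschitz in $(V,\nabla V)$. By the gradient bound for $P_{t,s}$, Duhamel's formula defines a contraction on time intervals of a fixed small length. This gives a solution with $V$ and $\nabla V$ bounded. We apply the $L^r$ estimates of \cite[Chapter IV]{LSU} on unit cylinders, first to $V$ and then to its difference quotients in $x$. They show that $V,\nabla V\in W^{1,2}_r$, uniformly over these cylinders. The parabolic Sobolev embedding gives the rest.

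(ii) For a mollified $\Phi$, we differentiate \eqref{HJB} and get
$$\nabla V(t)=P_{t,T}\nabla\Phi+\int_t^TP_{t,s}\varrho(s)ds,\qquad|\varrho|\le C(1+|\nabla V|+|\nabla^2V|).$$
The singular Gronwall lemma yields both estimates, with constants which depend on $\Phi$ only through $\|\nabla\Phi\|_\infty$. We pass to the limit by the comparison principle and the interior estimates.
\end{proof}

\section{BSDEs with a driver in divergence form: Uniqueness and stability}

Let $m\ge d$, $L\ge1$ and $\rho\in(0,1]$. We denote by $e_1,\dots,e_d$ the canonical basis of $\R^d$, and we put
$$\partial_i^{\pm}\varphi(x)=\pm\frac1\rho\big(\varphi(x\pm\rho e_i)-\varphi(x)\big),\quad 1\le i\le d,\qquad\partial_i^\pm\varphi=0,\quad d<i\le m.$$
These operators act only on the variable $x$. We suppose (H1) and the following:
\begin{itemize}
\item[\bf(A1)] $dX_t=\beta_tdt+\sigma(t,X_t)dB_t$, $X_0=x_0$, with $|\beta|\le L$ and $|\sigma|\le L$.
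\item[\bf(A2)] $h:[0,T]\times\R^d\times\R^m\to\R$ is Borel measurable, $h(t,x,0)=0$, and
$$|h(t,x,\xi)-h(t,x',\xi')|\le\Lambda(t)|x-x'|+L|\xi-\xi'|,$$
where $\Lambda$ is bounded and $\int_0^T\Lambda(t)dt\le L$.
\item[\bf(A3)] $D$ is an $\R^m$-valued process with $|D|\le L$ and $dD_t=-g_tdt+Q_tdB_t+dN_t$, where $g,Q\in M^2_{\mathbb F}$ and $N\in N^2_{\mathbb F}$. For some process $\eta\ge0$ and all $i\le m$ we have, $dtdP$-a.e.,
$$\partial_i^+h(t,X_t,D_t)-\kappa_t\le g^i_t\le\partial_i^-h(t,X_t,D_t)+\kappa_t,\qquad\kappa_t:=L(|D_t|+|Q_t|)+\eta_t.$$
\end{itemize}
Assumption (A3) says that $g$ is a supergradient of $h$ in $x$ at the scale $\rho$, up to Lipschitz terms and the error $\eta$.

\begin{theorem}\label{key}
Put $\bar\eta=E[|D_T|+\int_0^T\eta_tdt]$. Under {\rm(H1)} and {\rm(A1)--(A3)},
$$E\Big[\int_0^T|D_t|dt\Big]\le C\,\bar\eta^{\frac1{4d+4}}.$$
The constant $C$ depends only on $d,m,L$, the constants in {\rm(H1)} and an upper bound for $T$. In particular, it does not depend on $\rho$.
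\end{theorem}

\begin{proof}
We may suppose that the functions $\partial_i^\pm h$ are uniformly Lipschitz in $t$. Indeed, extend $h$ and $\Lambda$ by zero outside $[0,T]$, and mollify them in $t$. The resulting functions $h^n$ satisfy (A2). They satisfy (A3) once we add $\max_{i,\pm}|\partial_i^\pm(h^n-h)|(t,X_t,D_t)$ to $\eta_t$. This term is bounded. It tends to $0$ for a.e. $t$, by Lebesgue's differentiation theorem and the equicontinuity in $(x,\xi)$.

\medskip\noindent{\bf Step 1}. Construction of a barrier.

Fix $R\ge1$. For $\ell\in\R^m$ let $\bar\ell$ be its projection on the cube $[-R,R]^m$, and let $\bar\ell_i^{\,\pm}$ be the positive and negative parts of $\bar\ell_i$. Put
\begin{gather*}
\lambda(\ell)=1+\sum_i|\bar\ell_i|,\qquad\psi(\ell)=5(d+1)L\big(\sqrt{R^2+|\ell|^2}-R\big),\\
\mathcal H(t,x,\ell,\xi)=\sum_{i\le d}\big(\bar\ell_i^{\,+}\,\partial_i^-h(t,x,\xi)-\bar\ell_i^{\,-}\,\partial_i^+h(t,x,\xi)\big).
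\end{gather*}
Then $\mathcal H$ is Lipschitz, $|\mathcal H|\le dR\Lambda(t)$, and (A3) gives
\begin{equation}\label{lg}
\bar\ell\cdot g_t\le\mathcal H(t,X_t,\ell,D_t)+\lambda(\ell)\kappa_t,\qquad\ell\in\R^m.
\end{equation}
Let $M\ge L^2+L^4/\nu$ be a constant, to be fixed in Step 2. We look for a function $S(t,x,\ell)$ which, with the notation $\pi=\nabla_\ell S$, solves
\begin{equation}\label{S}
\left\{\begin{aligned}
&\partial_tS+\mathcal LS+M\lambda^2\Delta_\ell S+L^2\lambda|\nabla_x\pi|+L|\nabla_xS|+L\lambda(|\pi|\wedge L)+\mathcal H(t,x,\ell,\pi)=0,\\
&S(T,x,\ell)=\psi(\ell).
\end{aligned}\right.
\end{equation}
We have $|\nabla_x\pi|=\sup_{|\vartheta|\le1}\sum_{i,j}\vartheta_{ij}\partial_{x_i}\partial_{\ell_j}S$. Since $M\ge L^4/\nu$, the second order part of \eqref{S} is a supremum of uniformly elliptic linear operators. Thus Lemma \ref{EK} gives a solution with $S-\psi\in C_b^{1+\alpha/2,2+\alpha}$.

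As $\psi$ is convex, $(\partial_t+\mathcal L+M\lambda^2\Delta_\ell)(S-\psi)\le dR\Lambda(t)$. The parabolic maximum principle yields $S\ge\psi-dRL$. Moreover, $\psi(\ell)\ge2(d+1)L|\ell|$ for $|\ell|\ge R$. Hence
\begin{equation}\label{conf}
\ell\cdot\xi-S(t,x,\ell)<0,\qquad\text{if }|\xi|\le L\text{ and }|\ell|\ge R.
\end{equation}

\noindent{\bf Step 2}. For a suitable $M$, independent of $\rho$ and $R$, we have
\begin{equation}\label{energy}
\sup_{t\le T}\int_{\R^d}\int_{|\ell|\le1}S(t,x,\ell)^2e^{-|x-x_0|}d\ell dx\le CR^{-2}.
\end{equation}

Until $M$ is fixed, the constants do not depend on $\rho$, $R$ or $M$. Let
$$w(x,\ell)=e^{-|x-x_0|}(1+|\ell|)^{-m-5},$$
and let $\|\cdot\|$ be the norm of $L^2(w\,dxd\ell)$. We have $|\nabla_xw|\le w$, $|\nabla\lambda|\le C$, and $\lambda|\nabla_\ell(\lambda^jw)|\le C\lambda^jw$ for $0\le j\le4$. Consider the following functions of time:
$$s_0=\|S\|,\quad s_x=\|\nabla_xS\|,\quad s_\ell=\|\lambda\pi\|,\quad s_{x\ell}=\|\lambda\nabla_x\pi\|,\quad s_{\ell\ell}=\|\lambda^2\nabla_\ell\pi\|.$$

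We first write $\mathcal H$ in divergence form. Omit $t$, and put $\widehat h(x,\ell)=h(x,\pi(x,\ell))$. This function is Lipschitz, and (A2) gives $|\widehat h|\le L|\pi|$ and $|\nabla_\ell\widehat h|\le L|\nabla_\ell\pi|$. Replacing $\pi(x,\ell)$ by $\pi(x\pm\rho e_i,\ell)$ in the shifted term of the difference quotient, we get
$$\Big|(\partial_i^\pm h)(x,\pi(x,\ell))-\partial_{x_i}\int_0^1\widehat h(x\pm s\rho e_i,\ell)ds\Big|\le L\int_0^1|\nabla_x\pi(x\pm s\rho e_i,\ell)|ds.$$
Translations in $x$ of length at most $1$ are uniformly bounded on $L^2(w)$. Define
$$G_i(x,\ell)=\int_0^1\big(\bar\ell_i^{\,+}\widehat h(x-s\rho e_i,\ell)-\bar\ell_i^{\,-}\widehat h(x+s\rho e_i,\ell)\big)ds,\qquad i\le d.$$
In the time variable $\tau=T-t$, equation \eqref{S} then becomes
\begin{equation}\label{divform}
\partial_\tau S=\dv_x(a\nabla_xS+G)+M\lambda^2\dv_\ell\pi+\mathcal R,
\end{equation}
where
\begin{equation}\label{GR}
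\|G\|\le Cs_\ell,\qquad\|\lambda\nabla_\ell G\|\le C(s_\ell+s_{\ell\ell}),\qquad\|\mathcal R\|\le C(s_x+s_\ell+s_{x\ell}).
\end{equation}
Multiplying \eqref{divform} by $Sw$ and integrating, we obtain
\begin{equation}\label{en0}
\frac12\frac d{d\tau}s_0^2\le-\nu s_x^2+Cs_xs_0+Cs_\ell(s_x+s_0)+CMs_{\ell\ell}s_0+C(s_x+s_\ell+s_{x\ell})s_0.
\end{equation}

Next we multiply \eqref{divform} by $-\dv_\ell(\lambda^2w\pi)$. The left-hand side gives $\frac12\frac d{d\tau}s_\ell^2$. On the right-hand side we use the identity $\int\partial\varphi_1\,\partial'\varphi_2=\int\partial'\varphi_1\,\partial\varphi_2$ for two partial derivatives $\partial,\partial'$. By density, it holds for $\varphi_1\in W^{1,\infty}$ and $\varphi_2\in W^{1,1}$. For the first term it yields
\begin{align*}
-\int\dv_x(a\nabla_xS+G)\dv_\ell(\lambda^2w\pi)&=-\sum_j\int(a\nabla_x\pi_j+\partial_{\ell_j}G)\cdot\nabla_x(\lambda^2w\pi_j)\\
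&\le-\nu s_{x\ell}^2+Cs_{x\ell}s_\ell+C(s_\ell+s_{\ell\ell})(s_{x\ell}+s_\ell).
\end{align*}
For the second term we use it together with the symmetry of $\nabla_\ell\pi$:
\begin{align*}
-M\int\lambda^2\dv_\ell\pi\,\dv_\ell(\lambda^2w\pi)&=-M\sum_{i,j}\int\partial_{\ell_j}\pi_i\,\partial_{\ell_i}(\lambda^4w\pi_j)+M\int\lambda^2w\,\big(\nabla(\lambda^2)\cdot\pi\big)\dv_\ell\pi\\
&\le-Ms_{\ell\ell}^2+CMs_{\ell\ell}s_\ell.
\end{align*}
By \eqref{GR}, the contribution of $\mathcal R$ is at most $C(s_x+s_\ell+s_{x\ell})(s_{\ell\ell}+s_\ell)$. We add these estimates to \eqref{en0}. With a constant $C_0$ independent of $\rho$, $R$ and $M$, we get
\begin{align*}
\frac12\frac d{d\tau}(s_0^2+s_\ell^2)\le&-\nu(s_x^2+s_{x\ell}^2)-Ms_{\ell\ell}^2+C_0(s_x+s_{x\ell})s_{\ell\ell}\\
&+C_0(1+M)(s_0+s_\ell)(s_0+s_\ell+s_x+s_{x\ell}+s_{\ell\ell}).
\end{align*}
Now we fix $M=L^2+(L^4+2C_0^2)/\nu$. Then the first line of the right-hand side is at most $-\frac\nu2(s_x^2+s_{x\ell}^2)-\frac M2s_{\ell\ell}^2$. By Young's inequality,
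$$\frac d{d\tau}(s_0^2+s_\ell^2)\le C(s_0^2+s_\ell^2).$$
At $\tau=0$ we have $s_0+s_\ell\le C/R$, because $0\le\psi\le C|\ell|^2/R$ and $|\nabla\psi|\le C|\ell|/R$. Gronwall's inequality gives \eqref{energy}.

\medskip\noindent{\bf Step 3}. The process $\Upsilon_t=\sup_\ell\big(\ell\cdot D_t-S(t,X_t,\ell)\big)^+$ satisfies
\begin{equation}\label{ups}
E[\Upsilon_t]\le(1+mR)\,\bar\eta,\qquad t\in[0,T].
\end{equation}

Take a partition $t=t_0<\dots<t_n=T$, and let $\Omega_k=\{\Upsilon_{t_k}>0\}$. By \eqref{conf}, on $\Omega_k$ the supremum at time $t_k$ is attained at an $\F_{t_k}$-measurable point $\ell^k$ with $|\ell^k|<R$. Outside $\Omega_k$ we put $\ell^k=0$. The first and second order conditions for a maximum give
\begin{equation}\label{contact}
\pi(t_k,X_{t_k},\ell^k)=D_{t_k},\qquad\nabla_\ell\pi(t_k,X_{t_k},\ell^k)\ge0\qquad\text{on }\Omega_k.
\end{equation}
Let $\widehat Q=Q/|Q|$, with $\widehat Q=0$ where $Q=0$. On $[t_k,t_{k+1}]$ we solve the Lipschitz SDE
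$$d\ell_s=L\lambda(\ell_s)\widehat Q_sdB_s,\qquad\ell_{t_k}=\ell^k.$$
By It\^o's formula, $\Xi_s=\ell_s\cdot D_s-S(s,X_s,\ell_s)$ is the sum of a martingale and of the integral of
\begin{align*}
\chi_s={}&-\ell_s\cdot g_s+L\lambda|Q_s|-\partial_tS-\mathcal LS-\beta_s\cdot\nabla_xS\\
&-L\lambda\tr(\nabla_x\pi\,\sigma\widehat Q_s^\top)-\tfrac12L^2\lambda^2\tr(\widehat Q_s\widehat Q_s^\top\nabla_\ell\pi).
\end{align*}
Here all functions are evaluated at $(s,X_s,\ell_s)$. We insert \eqref{lg} and \eqref{S}. The terms with $|Q_s|$ cancel, and we are left with
$$\chi_s\ge-\lambda\eta_s-|\ell_s-\bar\ell_s||g_s|-C'|D_s-\pi|+\lambda^2\tr\big((MI-\tfrac12L^2\widehat Q_s\widehat Q_s^\top)\nabla_\ell\pi\big).$$
The constant $C'$ may depend on $\rho$ and $R$, but not on the partition. The matrix $MI-\frac12L^2\widehat Q_s\widehat Q_s^\top$ is nonnegative. So, by \eqref{contact}, we have $\chi_s\ge-(1+mR)\eta_s-C'\varepsilon_s$ on $\Omega_k$, where
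$$\varepsilon_s=|\ell_s-\ell^k||g_s|+|D_s-D_{t_k}|+\big|(\pi,\nabla_\ell\pi)(s,X_s,\ell_s)-(\pi,\nabla_\ell\pi)(t_k,X_{t_k},\ell^k)\big|.$$
Now $\Upsilon_{t_k}=1_{\Omega_k}\Xi_{t_k}$ and $\Upsilon_{t_{k+1}}\ge1_{\Omega_k}\Xi_{t_{k+1}}$. Taking expectations and summing over $k$, we get
$$E[\Upsilon_t]\le E[\Upsilon_T]+(1+mR)E\Big[\int_t^T\eta_sds\Big]+C'E\Big[\int_t^T\varepsilon_sds\Big].$$
The last term tends to $0$ with the mesh of the partition. Indeed, $E[|\ell_s-\ell^k|^2+|X_s-X_{t_k}|^2]\le C'(s-t_k)$, the process $D$ is bounded and c\`adl\`ag, and $\pi,\nabla_\ell\pi$ are H\"older continuous. Finally, $\Upsilon_T\le R|D_T|$ by \eqref{conf}, since $\psi\ge0$. This proves \eqref{ups}.

\medskip\noindent{\bf Step 4}. Conclusion.

We integrate the inequality $(\ell\cdot D_t)^+\le\Upsilon_t+|S(t,X_t,\ell)|$ over the unit ball. As $|D|\le L$, this gives
$$|D_t|\le C\big(\Upsilon_t+\varphi(t,X_t)\big),\qquad\varphi(t,x):=1\wedge\int_{|\ell|\le1}|S(t,x,\ell)|d\ell.$$
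By \eqref{energy}, $\int_0^T\!\int\varphi\,e^{-|x-x_0|}dxdt\le C/R$. Hence \eqref{kry} and \eqref{ups} yield
$$E\Big[\int_0^T|D_t|dt\Big]\le C\big(R\bar\eta+R^{-\frac1{2d+2}}\big),\qquad R\ge1.$$
If $0<\bar\eta\le1$, we take $R=\bar\eta^{-1/2}$. If $\bar\eta=0$, we let $R\to\infty$. For $\bar\eta>1$ the claim is obvious.
\end{proof}

\section{Maximum principle for the controlled FBSDEs: Necessity and sufficiency}

Let $u\in\Uad$, and let $(X,Y,Z,N^0)$ solve \eqref{state}. We write $\sigma^j_x$ for the Jacobian matrix of $\sigma^j$, and we put
$$F^0(t,x,y,z,p,q)=\sum_j(\sigma^j_x)^\top q^j+f^0_x+f^0_yp+\sum_jf^0_{z_j}\big((\sigma_x^j)^\top p+q^j\big).$$
The adjoint equation is the usual one (see, e.g., \cite{Hu}):
\begin{equation}\label{adj}
\left\{\begin{aligned}
dp_t&=-\big\{b_x^\top p_t+f^1_x+f^1_yp_t+F^0(t,X_t,Y_t,Z_t,p_t,q_t)\big\}dt+q_tdB_t+dN^1_t,\\
p_T&=\nabla\Phi(X_T),
\end{aligned}\right.
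\end{equation}
where the derivatives of $b$ and $f^1$ are evaluated along $(X,Y,u)$. For $f=f^1(t,x,u)$ it is Bismut's adjoint equation. The standard conditional $L^2$ estimate for BSDEs shows that $Y$ and $p$ are bounded, uniformly in $u$. The control $u$ is called \emph{extremal} if it satisfies the SMP:
\begin{equation}\label{SMP}
H(t,X_t,Y_t,p_t,u_t)\le H(t,X_t,Y_t,p_t,v)\quad\text{for all }v\in U,\quad dtdP\text{-a.e.}
\end{equation}
With the notation \eqref{defect}, this means $\df(u)=0$.

\begin{theorem}\label{main}
Suppose {\rm(H1)} and {\rm(H2)}. A control $u\in\Uad$ is optimal if and only if it is extremal. In this case $Y_t=V(t,X_t)$ and $p_t=\nabla V(t,X_t)$. Moreover, there is a constant $C$, depending only on the data, such that
\begin{equation}\label{gap2}
J(u)-\inf_{v\in\Uad}J(v)\le C\,\df(u)^\theta,\qquad u\in\Uad,\qquad\theta=\frac1{64(d+1)^2}.
\end{equation}
\end{theorem}

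\begin{proof}
Let $V$ be given by Lemma \ref{reg}. We define processes with $m=d+1$ rows by
$$D_t=\big(p_t-\nabla V(t,X_t),\ Y_t-V(t,X_t)\big),\qquad Q_t=\big(q_t-(\nabla^2V\sigma)(t,X_t),\ Z_t-(\sigma^\top\nabla V)(t,X_t)\big).$$
We have $|D|\le L_0$, with $L_0$ independent of $u$. For $\xi=(\xi',\xi^m)\in\R^d\times\R$ with $|\xi|\le L_0$, let
\begin{gather*}
K(t,x,\xi,v)=H\big(t,x,V(t,x)+\xi^m,\nabla V(t,x)+\xi',v\big),\qquad k(t,x,\xi)=\inf_{v\in U}K(t,x,\xi,v),\\
k_0(t,x)=k(t,x,0),\qquad h(t,x,\xi)=k(t,x,\xi)-k_0(t,x).
\end{gather*}
We extend these functions to all $\xi$ by projecting $\xi$ on the ball of radius $L_0$. By Lemma \ref{reg}, $K$ is Lipschitz in $(x,\xi)$, and $\nabla_xK$ is $\frac12$-H\"older in $x$ and Lipschitz in $\xi$, all uniformly. In particular, $h$ satisfies (A2). We have $\delta_t=K(t,X_t,D_t,u_t)-k(t,X_t,D_t)$. So the bounded process $A_t:=K(t,X_t,0,u_t)-k_0(t,X_t)$ satisfies
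\begin{equation}\label{Adelta}
A_t\ge0,\qquad|A_t-\delta_t|\le C|D_t|.
\end{equation}

\noindent{\bf Step 1}. The equation for $D$.

Differentiating \eqref{HJB} in $x$, we get, a.e.,
$$(\partial_t+\mathcal L)\nabla V+\nabla k_0+F^0(t,x,V,\sigma^\top\nabla V,\nabla V,\nabla^2V\sigma)=0.$$
We apply It\^o's formula to $V(t,X_t)$ and $\nabla V(t,X_t)$, and we subtract the results from \eqref{state} and \eqref{adj}. This gives $dD_t=-g_tdt+Q_tdB_t+dN_t$ and $D_T=0$, with $N=(N^1,N^0)$ and
\begin{equation}\label{g}
g^i_t=\partial_{x_i}K(t,X_t,D_t,u_t)-\partial_{x_i}k_0(t,X_t)+r^i_t,\quad i\le d,\qquad g^m_t=A_t+r^m_t.
\end{equation}
Here, with $V$ and its derivatives evaluated at $(t,X_t)$,
\begin{align*}
(r^i_t)_{i\le d}&=f^1_y\,(p_t-\nabla V)+F^0(t,X_t,Y_t,Z_t,p_t,q_t)-F^0(t,X_t,V,\sigma^\top\nabla V,\nabla V,\nabla^2V\sigma),\\
r^m_t&=f(t,X_t,Y_t,Z_t,u_t)-f(t,X_t,V,\sigma^\top\nabla V,u_t).
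\end{align*}
Since $\nabla V$ and $\nabla^2V$ are bounded, $|r|\le C(|D|+|Q|)$. Moreover, $|r^m|\le C(|D^m|+|Q^m|)$. The usual linearization of the scalar BSDE for $D^m$ therefore yields
\begin{equation}\label{rep}
J(u)-V(0,x_0)=E\Big[\int_0^T\Gamma_tA_tdt\Big],\qquad\text{with }\Gamma_t>0\text{ and }E[\Gamma_t^2]\le C.
\end{equation}
In particular, $J\ge V(0,x_0)$ on $\Uad$.

In fact, $\inf J=V(0,x_0)$. To see this, choose for $\varepsilon>0$ a Borel function $\widehat v$ with $K(t,x,0,\widehat v(t,x))\le k_0(t,x)+\varepsilon$. On a partition $(t_j)$ of mesh $\varepsilon^2$, define $u_t=\widehat v(t,X_{t_j})$, $t\in[t_j,t_{j+1})$, one interval after the other. For this control $E[A_t]\le C\varepsilon$, and so \eqref{rep} is at most $C\sqrt\varepsilon$.

\medskip\noindent{\bf Step 2}. Verification of (A3).

Fix $\rho\in(0,1]$ and $i\le d$. By the definition of $k$ and the H\"older continuity of $\nabla_xK$, there is a constant $C_1$ such that
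$$k(t,x\pm\rho e_i,\xi)\le K(t,x,\xi,v)\pm\rho\,\partial_{x_i}K(t,x,\xi,v)+C_1\rho^{3/2}.$$
At the point $(t,X_t,D_t,u_t)$ this reads
\begin{equation}\label{sg1}
\partial_i^+k-\frac{\delta_t}\rho-C_1\sqrt\rho\le\partial_{x_i}K\le\partial_i^-k+\frac{\delta_t}\rho+C_1\sqrt\rho.
\end{equation}
For given $(t,x)$, take a minimizing sequence $(v_n)$ for $k_0(t,x)$ along which $\nabla_xK(t,x,0,v_n)$ converges to some $\zeta$. Then $k_0(t,x+z)\le k_0(t,x)+\zeta\cdot z+C_1|z|^{3/2}$ for all $z$. Thus $\zeta=\nabla k_0(t,x)$ wherever this gradient exists, and at such points
\begin{equation}\label{sg2}
\partial_i^+k_0-C_1\sqrt\rho\le\partial_{x_i}k_0\le\partial_i^-k_0+C_1\sqrt\rho.
\end{equation}
The function $\varphi_i=\partial_i^-k_0-\partial_i^+k_0+2C_1\sqrt\rho$ is therefore nonnegative, and it is bounded uniformly in $\rho$. From \eqref{Adelta}, \eqref{g}, \eqref{sg1} and \eqref{sg2} we see that (A3) holds with
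$$\eta_t=\frac{\delta_t}\rho+\sum_{i\le d}\varphi_i(t,X_t),$$
and with $L$ independent of $\rho$ and $u$. Since $\partial_i^-k_0(t,x)=\partial_i^+k_0(t,x-\rho e_i)$, we have
$$\int(\partial_i^-k_0-\partial_i^+k_0)e^{-|x-x_0|}dx=\int\partial_i^+k_0\,\big(e^{-|x+\rho e_i-x_0|}-e^{-|x-x_0|}\big)dx\le C\rho.$$
Hence $\int\varphi_i\,e^{-|x-x_0|}dx\le C\sqrt\rho$, and \eqref{kry} gives
\begin{equation}\label{eta}
E\Big[\int_0^T\eta_tdt\Big]\le\frac{\df(u)}\rho+C\rho^{\frac1{4d+4}}.
\end{equation}

\noindent{\bf Step 3}. Sufficiency and estimate \eqref{gap2}.

As $J$ is bounded, we may suppose $\df(u)\le1$. We apply Theorem \ref{key} and \eqref{eta} with $\rho=\df(u)^{1/2}$; if $\df(u)=0$, we let $\rho\to0$. In both cases,
$$E\Big[\int_0^T|D_t|dt\Big]\le C\,\df(u)^{2\theta}.$$
By \eqref{Adelta}, the same bound holds for $E[\int_0^TA_tdt]$. Since $A$ is bounded, \eqref{rep} and the Cauchy--Schwarz inequality give \eqref{gap2}. If $u$ is extremal, it follows that $u$ is optimal and that $D=0$.

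\medskip\noindent{\bf Step 4}. Necessity.

This implication is classical, but it now takes only a few lines. If $u$ is optimal, then $A=0$ by Step 1. So the nonnegative function $K(t,\cdot,0,u_t)-k_0(t,\cdot)$ vanishes at $X_t$. Its gradient vanishes there too, $dtdP$-a.e. By \eqref{g}, $|g|\le C(|D|+|Q|)$, and the standard BSDE estimate gives $D=0$. Hence $\delta=0$ by \eqref{Adelta}.
\end{proof}

We have not tried to optimize the exponent $\theta$. Our first application concerns Hamiltonian systems whose coefficients are merely measurable in the backward variables.

\begin{corollary}\label{ham}
Suppose {\rm(H1)} and {\rm(H2)}, and let $\widehat u(t,x,y,p)$ be any Borel function which minimizes $H(t,x,y,p,\cdot)$. Then the fully coupled FBSDE formed by \eqref{state} and \eqref{adj}, with $u_t=\widehat u(t,X_t,Y_t,p_t)$, has exactly one solution. This solution is adapted to the filtration of $B$.
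\end{corollary}

\begin{proof}
The control of any solution is extremal. By Theorem \ref{main}, $(Y_t,p_t)=(V,\nabla V)(t,X_t)$. So $X$ solves an SDE with diffusion coefficient $\sigma$ and the bounded Borel drift $b(t,x,\widehat u(t,x,V,\nabla V))$. By Veretennikov's theorem \cite{V}, an SDE with a bounded Borel drift and a bounded, Lipschitz, uniformly elliptic diffusion coefficient has a pathwise unique strong solution. This proves the uniqueness. Conversely, the control $\widehat u(t,X_t,V,\nabla V)$ along this strong solution has $A=0$. By Step 4 above, $D=0$, and so it provides a solution of the FBSDE.
\end{proof}

For the second application, let $f=f^1(t,x,u)$. Given $u\in\Uad$ with $\df(u)>0$ and a constant $\gamma>0$, we define a new control $\mathcal T(u)$ as follows. Divide $[0,T]$ into $n=\lceil\gamma/\df(u)\rceil$ equal intervals, and select one of them, $I$, with $E[\int_I\delta_tdt]\ge\df(u)/n$. On $I$, replace $u_t$ by a progressively measurable $v_t$ which lowers $H(t,X_t,Y_t,p_t,\cdot)$ by at least $\delta_t/2$. Outside $I$, keep $u$. If $\df(u)=0$, we put $\mathcal T(u)=u$.

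\begin{corollary}\label{msa}
Suppose {\rm(H1)} and {\rm(H2)}, with $f=f^1(t,x,u)$. If $\gamma$ is large enough, then for every $u^0\in\Uad$ the sequence $u^{j+1}=\mathcal T(u^j)$ satisfies $J(u^j)-\inf J\le Cj^{-\theta/2}$, $j\ge1$.
\end{corollary}

\begin{proof}
Let $v=\mathcal T(u)$ and $\overline X=X^v-X$. Then $E[\sup_t|\overline X_t|^4]\le Cn^{-4}$. It\^o's formula for $p_t\cdot\overline X_t$ and Taylor's formula give
\begin{align*}
J(v)-J(u)&\le-\frac12E\Big[\int_I\delta_tdt\Big]+CE\Big[\int_I|\overline X_t|dt+\int_0^T(1+|q_t|)|\overline X_t|^2dt+|\overline X_T|^2\Big]\\
&\le-\frac{\df(u)}{2n}+\frac{C_2}{n^2}.
\end{align*}
Let $\gamma\ge4C_2$. Since $\df$ is bounded, the right-hand side is at most $-c\,\df(u)^2$, for some $c>0$. Thus $J(u^j)$ is nonincreasing and $\sum_j\df(u^j)^2\le C$. Hence $\min_{i\le j}\df(u^i)\le Cj^{-1/2}$, and we conclude by \eqref{gap2}.
\end{proof}

\begin{example}\label{exsharp}
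Neither of the two conditions on the noise can be dropped. Let $d=1$ and $x_0=0$.

i) \emph{Degenerate noise.} Take $\sigma=0$, $b=u\in[-1,1]$, $f=0$ and $\Phi=\cos$. For $u=0$ we have $p=0$. So this control is extremal, although it maximizes the cost.

ii) \emph{Controlled noise.} Take $U=\R\times\{1,2\}$, $b=0$, $\sigma(v)=v_2$, $\Phi=0$ and
$$f(t,x,v)=1-\cos(x-v_1)+\tfrac12(T-t)(v_2-1).$$
For $u_t=(X_t,2)$ we have $p=q=0$, and the second order adjoint process is $P_t=T-t$. Peng's condition \cite{P},
$$f(t,X_t,v)-f(t,X_t,u_t)+\tfrac12P_t(v_2-2)^2\ge0,\qquad v\in U,$$
is satisfied. But $J(u)=T^2/4$, while the control $(X_t,1)$ has cost $0$.
\end{example}

\section{A sufficient condition for optimality with path-dependent and mean-field costs}

In this section $X=X^u$ solves the forward equation of \eqref{state}. Let $0=t_0<t_1<\dots<t_n=T$, and consider
\begin{equation}\label{Jdates}
J(u)=E\Big[\int_0^Tf(t,X_t,u_t)dt+G(X_{t_1},\dots,X_{t_n})\Big].
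\end{equation}
\begin{itemize}
\item[\bf(H3)] $b$ and $f=f^1(t,x,u)$ are as in (H2), and $G:(\R^d)^n\to\R$ is bounded, with a bounded and Lipschitz gradient.
\end{itemize}
The adjoint process now jumps at the dates $t_i$. On $[t_{i-1},t_i)$ it is given by the BSDE in \eqref{adj}, with the terminal value
$$\widehat p_i=p_{t_i}+E\big[\nabla_{x_i}G(X_{t_1},\dots,X_{t_n})\,\big|\,\F_{t_i}\big]$$
at time $t_i$, where $p_{t_n}:=0$.

\begin{theorem}\label{dates}
Suppose {\rm(H1)} and {\rm(H3)}. If $u\in\Uad$ satisfies \eqref{SMP} with this adjoint process, then $u$ minimizes \eqref{Jdates}.
\end{theorem}

\begin{proof}
{\bf Step 1}. We first consider a terminal cost $\Phi(X_T)$, where $\Phi$ is only bounded and Lipschitz. As $X_T$ has a density, $\nabla\Phi(X_T)$ is defined a.s. We claim that \eqref{adj} and \eqref{SMP} still imply $J(u)=V(0,x_0)$, with $V$ from Lemma \ref{reg}(ii).

Put $D_t=p_t-\nabla V(t,X_t)$. Let $P^0\sim P$ be the Girsanov measure which removes the drift of $X$. Then $P_{t,T}\nabla\Phi(X_t)=E^0[\nabla\Phi(X_T)|\F_t]$. Since $X_T$ is $\F_{T-}$-measurable, martingale convergence and Lemma \ref{reg}(ii) show that $\nabla V(t,X_t)\to\nabla\Phi(X_T)$ a.s., as $t\uparrow T$. Martingale convergence also gives $p_t\to\nabla\Phi(X_T)$. So $E[|D_{T'}|]\to0$ as $T'\uparrow T$.

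On $[0,T']$ we repeat Steps 1 and 2 of the proof of Theorem \ref{main}, now with $m=d$. Here $r=\sum_j(\sigma_x^j)^\top Q^j$, the Lipschitz constant of $h$ in $\xi$ is at most $\sup|b|$, and we can take $\Lambda(t)=C(T-t)^{-1/2}$. Thus $L$ does not depend on $T'$. We apply Theorem \ref{key} and let $\rho\to0$ in \eqref{eta}, with $T'$ fixed. This yields
$$E\Big[\int_0^{T'}|D_t|dt\Big]\le C\big(E[|D_{T'}|]\big)^{\frac1{4d+4}},$$
with $C$ independent of $T'$. Hence $D=0$. It follows that $A=0$, and $J(u)=V(0,x_0)$ by It\^o's formula.

\medskip\noindent{\bf Step 2}. Put $G_n=G$. Given $G_i$, solve \eqref{HJB} on $[t_{i-1},t_i]$ with the terminal function $G_i(x_1,\dots,x_{i-1},\cdot)$. Let $G_{i-1}(x_1,\dots,x_{i-1})$ be the value of this solution at $(t_{i-1},x_{i-1})$. By Lemma \ref{reg}(ii), all the functions $G_i$ are bounded and Lipschitz; $G_0$ is a number.

For $0\le i\le n$ and $z\in\R^d$, let $X^z$ coincide with $X$ before $t_i$. From $t_i$ on, let it solve the state equation with the same control $u$, starting from $X_{t_i}+z$. Put
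$$c_i(z)=E\Big[\int_{t_i}^Tf(t,X^z_t,u_t)dt+G(X^z_{t_1},\dots,X^z_{t_n})\,\Big|\,\F_{t_i}\Big].$$
It\^o's formula on the successive intervals shows that, for every control,
\begin{equation}\label{ver}
c_0(0)\ge G_0,\qquad c_i(z)\ge G_i(X_{t_1},\dots,X_{t_{i-1}},X_{t_i}+z),\quad i\ge1.
\end{equation}
We prove by backward induction that, for the extremal $u$, equality holds at $z=0$. For $i=n$ this is clear.

Suppose that equality holds for some $i\ge1$. It\^o's formula for $p\cdot(X^z-X)$ and the standard conditional moment estimates give $|c_i(z)-c_i(0)-\widehat p_i\cdot z|\le C|z|^2$. Together with \eqref{ver}, this shows that
$$G_i(X_{t_1},\dots,X_{t_i}+z)\le G_i(X_{t_1},\dots,X_{t_i})+\widehat p_i\cdot z+C|z|^2,$$
a.s. for all rational $z$, and hence for all $z$. Given $\F_{t_{i-1}}$, the variable $X_{t_i}$ has a density. By Rademacher's theorem, $\widehat p_i=\nabla_{x_i}G_i(X_{t_1},\dots,X_{t_i})$ a.s.

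Step 1 concerns only the joint law of the processes involved. So we can apply it on $[t_{i-1},t_i]$, under their regular conditional law given $(X_{t_1},\dots,X_{t_{i-1}})$, with $\Phi=G_i(X_{t_1},\dots,X_{t_{i-1}},\cdot)$. We get
$$E[c_{i-1}(0)]=E\Big[\int_{t_{i-1}}^{t_i}f(t,X_t,u_t)dt+G_i(X_{t_1},\dots,X_{t_i})\Big]=E[G_{i-1}(X_{t_1},\dots,X_{t_{i-1}})].$$
By \eqref{ver}, equality holds a.s. for $i-1$. Finally, the case $i=0$ says that $J(u)=G_0\le J(v)$ for all $v\in\Uad$.
\end{proof}

We now consider a mean-field cost
\begin{equation}\label{Jmf}
J(u)=\Psi\big(P_{(X^u,u)}\big).
\end{equation}
Here $\Psi$ is a real function on the probability measures over $C([0,T];\R^d)\times L^0([0,T];U)$, and $L^0$ denotes the space of measurable paths. Fix $u\in\Uad$ and put $\mu=P_{(X^u,u)}$. We suppose that the linear functional derivative of $\Psi$ at $\mu$ (see \cite[Section 4]{BLLX}) is a cost of the type \eqref{Jdates}:
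\begin{itemize}
\item[\bf(H4)] There are $f^\mu$ and $G^\mu$ which, together with $b$, satisfy (H3), and such that for every $\mu'$,
$$\frac d{ds}\Big|_{s=0+}\Psi\big(\mu+s(\mu'-\mu)\big)=\int\Big(\int_0^Tf^\mu(t,x_t,v_t)dt+G^\mu(x_{t_1},\dots,x_{t_n})\Big)(\mu'-\mu)(dx,dv).$$
\end{itemize}
The L-derivative of $\Psi$ is the gradient of the linear functional derivative. So the adjoint equation and the SMP of the mean-field problem are those of Theorem \ref{dates}, with the data $(f^\mu,G^\mu)$.

\begin{theorem}\label{mf}
Suppose {\rm(H1)} and {\rm(H4)}, and let $u$ satisfy the mean-field SMP. Then $u$ is a global minimizer of the linearized cost, that is, of \eqref{Jdates} with the data $(f^\mu,G^\mu)$. If, in addition, $s\mapsto\Psi(\mu+s(\mu'-\mu))$ is convex on $[0,1]$ for every $\mu'$, then $u$ minimizes \eqref{Jmf}.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{dates}. It says that the derivative in (H4) is nonnegative for $\mu'=P_{(X^v,v)}$, whatever $v\in\Uad$ is. By convexity, $\Psi(\mu')\ge\Psi(\mu)$.
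\end{proof}

\begin{remark}
The convexity used here differs from that of \cite[Theorem 6.1]{BLLX}. It imposes nothing on $b$, on $U$, or on the part of $\Psi$ which is linear in the law. For instance, one can add to any cost \eqref{Jdates} the term
$$\int_0^T\!\!\int_0^T\!\!\int\!\!\int W(s,x;t,x')\,P_{X_s}(dx)P_{X_t}(dx')\,dsdt,$$
where $W\in C_b^2$ is a symmetric positive semidefinite kernel. On the other hand, Theorem \ref{mf} does not cover control problems with law-dependent dynamics.

For mean-field \emph{games} no convexity is needed at all. Let all coefficients of \eqref{state} depend in an arbitrary way on the law $\mu=P_{(X,Y,u)}$ of the paths, and let them satisfy (H1) and (H2) for fixed $\mu$. By Theorem \ref{main}, the solutions of the mean-field FBSDE \eqref{state}, \eqref{adj}, \eqref{SMP} are exactly the equilibria of the game.
\end{remark}

Our last example shows that Theorems \ref{dates} and \ref{mf} do not extend to arbitrary smooth functionals of the law of the paths, not even to linear ones.

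\begin{example}\label{expath}
Let $d=T=1$, and let $U=\{-1,1\}$ or $U=[-1,1]$. For $n\ge0$ put
$$t_n=1-2^{-n},\quad I_n=[t_n,t_n+2^{-n-2}],\quad\kappa_n=2^{3n+6},\quad\gamma_n=2^{-n^2},\quad\varepsilon_n=\gamma_{n+1}/8,$$
so that $\varepsilon_n\kappa_n|I_n|=\gamma_n$. With the notation $\vartheta_n=\kappa_nX_{t_n}$, consider
$$dX_t=\sum_{n\ge0}1_{I_n}(t)u_tdt+dB_t,\quad X_0=0,\qquad J(u)=E\Big[\sum_{n\ge1}\varepsilon_n\sin(\vartheta_n)\int_{I_n}u_tdt\Big].$$
Since $\sum_n\gamma_n\kappa_n^j<\infty$ for all $j$, the cost has bounded Fr\'echet derivatives of all orders in the path $X$. For $t\in I_n$, the Hamiltonian is $(p_t+\varepsilon_n\sin\vartheta_n)v$, and the adjoint process is
$$p_t=\sum_{k>n}\varepsilon_k\kappa_kE\Big[\cos(\vartheta_k)\int_{I_k}u_sds\,\Big|\,\F_t\Big].$$
Outside the intervals $I_n$ the control plays no role.

Between the end of $I_n$ and $t_{n+1}$ there is no drift. So, for every control, $\vartheta_{n+1}$ is conditionally Gaussian given the past at the end of $I_n$, with variance $\kappa_{n+1}^22^{-n-2}\ge2^{16}$. Its conditional density modulo $2\pi$ thus lies between $0.9/(2\pi)$ and $1.1/(2\pi)$.

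Define $u=\upsilon_n$ on $I_n$, where $\upsilon_0=1$ and $\upsilon_n=-\upsilon_{n-1}\sgn(\cos\vartheta_n)$. For $t\in I_n$ we get
$$-\upsilon_np_t\ge\gamma_{n+1}E\big[|\cos\vartheta_{n+1}|\,\big|\,\F_t\big]-\sum_{k\ge n+2}\gamma_k\ge\Big(\frac12-\frac17\Big)\gamma_{n+1}>\varepsilon_n.$$
Hence $\upsilon_n$ is the unique minimizer of the Hamiltonian, and $u$ is extremal. The function $\sin\cdot\sgn(\cos)$ has mean zero over a period, so that
$$J(u)\ge-\frac1{10}\sum_{n\ge1}\frac{\gamma_n}{\kappa_n}.$$
But the control which equals $-\sgn(\sin\vartheta_n)$ on $I_n$, $n\ge1$, has a cost of at most $-\frac12\sum_{n\ge1}\gamma_n/\kappa_n$. So $u$ is not optimal.
\end{example}

\end{document}
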